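\documentclass[12pt, a4paper]{article}

\usepackage{amsmath,amssymb,theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Endom}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Image}{\mathrm{Im}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mn}{\mathcal{M}_{n}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ox}{O_{X}}
\newcommand{\Kx}{K_{X}}
\newcommand{\qed}{{\ifhmode\unskip\nobreak\fi\quad\ensuremath\square}}
\newcommand{\pf}{\noindent\textbf{Proof}\\}

\theorembodyfont{\slshape}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

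\title{Theta maps of symplectic and other principal bundles over a curve of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be any curve of genus two and $G$ a simple, simply connected group. We prove that the rational map defined on the moduli space of $G$-bundles over $X$ by the theta functions of level one always has maximal rank. It is dominant unless $G = \Symp_{2n}$ with $n \geq 6$, and in those cases it is generically finite onto its image. The main case is that of symplectic bundles, where the map sends a bundle of rank $2n$ to a surface of degree $n$ in $\PP^3$. A general surface of degree at most five arises in this way. We also show that, for every $n$, a general even $2n\Theta$ divisor on the Jacobian of $X$ is the theta divisor of an $(n-1)$-dimensional family of symplectic bundles.
\end{abstract}

\section{Introduction}

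Throughout, $X$ is a smooth complex projective curve of genus two, $\iota$ is its hyperelliptic involution and $J^d$ is the variety of line bundles of degree $d$ over $X$. No generality assumption is made on $X$.

Let $G$ be a simple, simply connected complex group. We write $\Bun_G$ for the stack of principal $G$-bundles over $X$ and $\M(G)$ for the moduli space of semistable ones. The latter is irreducible, and in genus two its dimension is $\dim G$. The Picard group of $\Bun_G$ is infinite cyclic \cite{LS,Sor}. Let $\LL_G$ be its positive generator and put $V_{G} = H^{0}(\Bun_{G}, \LL_{G})$. Ratios of elements of $V_G$ are rational functions on $\M(G)$.\\
\\
\textbf{Definition:} The \textsl{theta map} of $G$ is the resulting rational map
\[ \theta_{G} \colon \M(G) \dashrightarrow \PP V_{G}^{*}. \]

The Verlinde formula \cite{Fal,KNR} gives the following dimensions.
\[ \begin{array}{c|ccccccccc}
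G & \SL_r & \Symp_{2n} & \Spin_{2l+1} & \Spin_{2l} & \mathrm{G}_2 & \mathrm{F}_4 & \mathrm{E}_6 & \mathrm{E}_7 & \mathrm{E}_8 \\ \hline
\dim V_G & r^2 & \binom{n+3}{3} & 10 & 16 & 5 & 5 & 9 & 4 & 1
\end{array} \]
It does not say how many of these theta functions are algebraically independent, that is, how large the image of $\theta_G$ is. Since $\theta_G$ usually has base points, this cannot be read off from intersection numbers either.

Narasimhan and Ramanan \cite{NR1} proved that $\theta_{\SL_2}$ is an isomorphism onto $\PP^3$. Beauville \cite{Bea2} proved that $\theta_{\SL_r}$ is dominant for every $r$, and Pauly \cite{Pau} computed its degree for $r=4$. Hitching \cite{Hit} showed that $\theta_{\Symp_4}$ has exactly six base points, and deduced that it is surjective. We determine the dimension of the image for all groups.

\begin{thm} \label{main}
For every curve of genus two and every simple, simply connected group $G$, the map $\theta_G$ has maximal rank. More precisely:
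\begin{enumerate}
\item[(i)] If $G = \Symp_{2n}$ with $n \geq 6$, then $\theta_G$ is generically finite onto its image, and is not dominant.
\item[(ii)] For all other $G$, the map $\theta_G$ is dominant. Equivalently, the multiplication map $\Sym^{k} V_{G} \to H^{0}(\Bun_{G}, \LL_{G}^{k})$ is injective for every $k$.
\end{enumerate}
\end{thm}

The case of $\SL_r$ is Beauville's theorem, which we use. Most of our work concerns the symplectic groups, where the result has a concrete meaning.

\subsection*{Theta divisors and theta surfaces of symplectic bundles}

Write $\Mn = \M(\Symp_{2n})$, and let $\Xi$ be the determinant bundle on $\Mn$. A general $W \in \Mn$ has a theta divisor $D(W)$, supported on the set of $L \in J^1$ with $h^{0}(X, W \otimes L) > 0$. This gives a map
\[ D \colon \Mn \dashrightarrow |2n\Theta|_{+} \]
to the system of even divisors, which has dimension $2n^{2}+1$; see \cite{Bea2}.

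One can also test $W$ against bundles of rank two. The moduli space $P$ of semistable bundles of rank two and determinant $\Kx$ is a $\PP^3$. For general $W$, the set of $E \in P$ with $h^{0}(X, W \otimes E) > 0$ supports a surface $\Delta(W)$ of degree $n$, which we call the \textsl{theta surface} of $W$. Thus we have a map
\[ \Delta \colon \Mn \dashrightarrow |O_{P}(n)|. \]
By the symplectic strange duality conjectured in \cite{Bea3} and proved by Abe \cite{Abe} and Belkale \cite{Bel}, this is the map $\theta_{\Symp_{2n}}$. We recover $D$ by intersecting with the Kummer surface in $P$. For $n \leq 3$ the two maps coincide, and for $n \geq 4$ the map $D$ is a proper linear projection of $\Delta$.

\begin{thm} \label{surfaces}
The map $\Delta$ is dominant for $n \leq 5$, and generically finite onto its image for $n \geq 5$. In particular, a general quintic surface in $P$ is the theta surface of a finite, nonzero number of symplectic bundles of rank ten.
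\end{thm}

\begin{thm} \label{curves}
For every $n \geq 1$, the map $D \colon \Mn \dashrightarrow |2n\Theta|_{+}$ is dominant. Its general fibre has dimension $n-1$.
\end{thm}

For $n=2$, both statements follow from \cite{Hit}. The argument there needs the base locus to be of smaller dimension than the fibres. This fails for all $n \geq 3$, since the direct sum of a base point with any other symplectic bundle is again a base point.

We work instead near a sum $F_{1} \oplus \cdots \oplus F_{n}$ of bundles of rank two, whose theta surface is a union of $n$ planes. To second order, a deformation of the bundle is seen along the $\binom{n}{2}$ double lines, and one parameter for each line is not detected. To third order, these parameters are seen at the $\binom{n}{3}$ triple points. In a direction constructed from Hecke transformations, the linear map which results is the incidence matrix of pairs and triples, up to scaling of its rows. This accounts for the change of behaviour at $n=5$; indeed
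\begin{equation} \label{dims}
\dim \Mn = 3n + 4\binom{n}{2}, \qquad \dim |O_{P}(n)| = 3n + 3\binom{n}{2} + \binom{n}{3}.
\end{equation}
The idea of studying a theta map at decomposable bundles is used by Beauville \cite{Bea2} and by van Geemen and Izadi \cite{vGI}.

The plan is as follows. In \S 2 we recall the Pfaffian description of $\Delta$, and in \S 3 we expand it near a direct sum. The special direction is constructed in \S 4. Theorems \ref{surfaces} and \ref{curves} are proved in \S 5. In \S 6 we treat the remaining groups by restricting to special linear and symplectic subgroups. In \S 7 we obtain stable symplectic bundles with reducible theta divisors in every rank $2n \geq 4$.

\section{Theta surfaces and Pfaffians}

We write $R_{d} = H^{0}(P, O_{P}(d))$. To evaluate forms at a point of $P$, we tacitly choose a vector in $\C^4$ representing it. We need two known results.

Firstly, by \cite{NR1}, the map $D \colon \M_{1} \to |2\Theta|$ is an isomorphism. The strictly semistable locus of $P$ is a Kummer quartic $\{ Q = 0 \}$. It is the image of the map $k \colon J^{1} \to P$ sending $L$ to $L \oplus \Kx L^{-1}$, which is defined by the complete system $|2\Theta|$.

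Secondly, for $W \in \Mn$ and $E \in P$, the bundle $W \otimes E$ carries a nondegenerate symmetric form with values in $\Kx$. By \cite[\S 4]{Bea3}, the determinantal divisor
\[ \{ (W,E) : h^{0}(X, W \otimes E) > 0 \} \subset \Mn \times P \]
is twice a divisor in $|\Xi \boxtimes O_{P}(n)|$. The fibre of the latter over $W$ is, by definition, $\Delta(W)$. Thus $\Delta$ is given by sections of $\Xi$, and we have
\[ \Delta(W \oplus W') = \Delta(W) + \Delta(W') \quad \hbox{and} \quad k^{*}\Delta(W) = D(W) \]
whenever these divisors exist. In particular, $\Delta$ is an isomorphism from $\M_1$ to the space of planes in $P$. The kernel of $k^*$ on $R_n$ is $Q \cdot R_{n-4}$, of codimension $2n^{2}+2$, so $k^*$ induces an isomorphism
\begin{equation} \label{kummer}
R_{n} / Q \cdot R_{n-4} \xrightarrow{\sim} H^{0}(J^{1}, 2n\Theta)_{+}.
\end{equation}

The local equation of $\Delta$ is a Pfaffian. This goes back to Mumford \cite{Mum}; see also \cite{LS}. We include a proof because we need the linear term.

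\begin{lemma} \label{skew}
Let $U \to X$ be a vector bundle with a nondegenerate symmetric $\Kx$-valued form $\langle \, , \rangle$, and put $H = H^{0}(X, U)$. Consider a deformation of $U$ given by operators $\bar\partial_{u} = \bar\partial + \beta(u)$, where $\beta(u)$ is a $(0,1)$-form with values in the skew endomorphisms of $U$, depending linearly on $u \in \C^N$. Near $u=0$ there is a holomorphic family $M(u)$ of skew forms on $H$ such that $\det M(u)$ is an equation of the determinantal locus, and
\[ M(u)(s,s') = \int_{X} \langle \beta(u) s , s' \rangle + O(|u|^{2}). \]
\end{lemma}
\pf
We work in the usual Sobolev completions. Choose a space $H'$ of smooth forms representing $H^{1}(X,U)$. Serre duality identifies it with $H^*$. If $C$ is the annihilator of $H'$ in $A^{0}(U)$, then
\[ A^{0}(U) = H \oplus C \quad \hbox{and} \quad A^{0,1}(U) = H' \oplus \bar\partial C. \]
For small $u$ and each $s \in H$, there is therefore a unique $s(u) \in s + C$ with $\bar\partial_{u} s(u) \in H'$. It depends holomorphically on $u$, and the complex $H \to H'$ given by $s \mapsto \bar\partial_{u} s(u)$ computes the cohomology of the family. Set
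\[ M(u)(s,s') = \int_{X} \langle \bar\partial_{u} s(u) , s' \rangle = \int_{X} \langle \bar\partial_{u} s(u) , s'(u) \rangle . \]
By Stokes' theorem, the second expression is skew, and the first is equal to $\int_{X} \langle \beta(u) s(u), s' \rangle$. Since $s(u) = s + O(|u|)$, the lemma follows. \qed \\

Consequently, if $W_u$ is such a deformation of a symplectic bundle and $f(u) \in R_n$ is an equation of $\Delta(W_{u})$ depending holomorphically on $u$, then for each semistable $E$ we have
\begin{equation} \label{pfaffian}
f(u)(E) = (\hbox{unit}) \cdot \Pf \, M(u),
\end{equation}
where $M$ is associated to $W_{u} \otimes E$. Indeed, the squares of the two sides agree up to a unit, and the ring of germs is factorial.

\section{Deformations of a direct sum}

Let $F_{1}, \ldots, F_{n}$ be mutually nonisomorphic stable bundles in $\M_1$. Write $\Pi_{i} = \{ l_{i} = 0 \}$ for the plane $\Delta(F_{i})$. We assume that any three of these planes meet in a single point, and no four have a common point. Put
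\[ \Lambda_{ij} = \Pi_{i} \cap \Pi_{j} \quad \hbox{and} \quad \{ E_{ijk} \} = \Pi_{i} \cap \Pi_{j} \cap \Pi_{k}. \]
For $I \subset \{ 1, \ldots, n \}$, let $l^{I} = \prod_{h \notin I} l_{h}$.

The adjoint bundle of $W_{0} = \bigoplus F_{i}$ is
\[ \Sym^{2} W_{0} = \bigoplus_{i} \Sym^{2} F_{i} \; \oplus \; \bigoplus_{i<j} F_{i} \otimes F_{j}. \]
The spaces $H^{1}(X, \Sym^{2}F_{i})$ and $H^{1}(X, F_{i} \otimes F_{j})$ have dimensions three and four. We identify each with a space of $(0,1)$-forms representing it. For small classes $\alpha = (\alpha_{i})$ and $\xi = (\xi_{ij})$ in these spaces, the operator $\bar\partial + \alpha + \xi$ defines a semistable symplectic bundle which has a theta surface. Let $f(\alpha, \xi) \in R_n$ be its equation. We normalise all equations of theta surfaces, including the $l_i$, to take the value $1$ at a fixed vector lying on none of the planes. Then $f$ is holomorphic, and we write
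\[ f(\alpha, \xi) = \sum_{d \geq 0} f_{d}(\alpha, \xi) \]
with $f_d$ homogeneous of degree $d$ in $\xi$.

The automorphism of $W_0$ acting by a sign $\epsilon_i$ on $F_i$ fixes $\alpha$ and multiplies $\xi_{ij}$ by $\epsilon_{i}\epsilon_{j}$. It leaves $f$ unchanged. Hence $f_{1} = 0$, each term of $f_2$ involves a single $\xi_{ij}$, and each term of $f_3$ is trilinear in some $\xi_{ij}, \xi_{ik}, \xi_{jk}$. Setting the other variables to zero and using the additivity of $\Delta$, we find
\begin{align}
f_{0}(\alpha) &= \prod_{i} l_{i}(\alpha_{i}), \label{f0} \\
f_{2}(0, \xi) &= \sum_{i<j} q_{ij}(\xi_{ij}) \, l^{\{i,j\}}, \label{f2} \\
f_{3}(0, \xi) &= \sum_{i<j<k} c_{ijk}(\xi_{ij}, \xi_{ik}, \xi_{jk}) \, l^{\{i,j,k\}}. \label{f3}
\end{align}
Here $l_{i}(\alpha_{i})$ is the equation for the deformation of $F_i$. The $R_2$-valued quadratic map $q_{ij}$ is the term $f_2$ for $F_{i} \oplus F_{j}$, and the $R_3$-valued trilinear map $c_{ijk}$ is the term $f_3$ for $F_{i} \oplus F_{j} \oplus F_{k}$. As $\Delta$ is an isomorphism for $n=1$, the differential
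\begin{equation} \label{dl}
dl_{i} \colon H^{1}(X, \Sym^{2}F_{i}) \to R_{1} / \C \, l_{i}
\end{equation}
is an isomorphism.

For $E \in \Pi_i$, put $H_{i}(E) = H^{0}(X, F_{i} \otimes E)$. Cup product and Serre duality associate to $\alpha_i$ a skew form $(\alpha_{i})_E$ on $H_{i}(E)$. For $E \in \Lambda_{ij}$, they associate to $\xi_{ij}$ a bilinear form $(\xi_{ij})_E$ on $H_{i}(E) \times H_{j}(E)$. These are the blocks of the linear term in Lemma \ref{skew}.

\begin{lemma} \label{values}
For $E \in \Pi_i$, the space $H_{i}(E)$ has dimension two. Up to nonzero factors independent of $\alpha$ and $\xi$, we have:
\begin{enumerate}
\item[(i)] $dl_{i}(\alpha_{i})(E) = \Pf \, (\alpha_{i})_{E}$ for $E \in \Pi_i$.
\item[(ii)] $q_{ij}(\xi_{ij})(E) = \det \, (\xi_{ij})_{E}$ for $E \in \Lambda_{ij}$.
\item[(iii)] For $E = E_{ijk}$, the number $c_{ijk}(\xi_{ij}, \xi_{ik}, \xi_{jk})(E)$ is the Pfaffian of the skew form on $H_{i}(E) \oplus H_{j}(E) \oplus H_{k}(E)$ with zero diagonal blocks and upper blocks $(\xi_{ij})_E$, $(\xi_{ik})_E$, $(\xi_{jk})_E$.
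\end{enumerate}
\end{lemma}
\pf
By (\ref{dl}), the function $\alpha_{i} \mapsto l_{i}(\alpha_{i})(E)$ vanishes to order exactly one at the origin. By (\ref{pfaffian}), it is a unit times the Pfaffian of a matrix of size $\dim H_{i}(E)$ whose entries vanish there. So this size is two. The three formulas follow on comparing terms of degree one, two and three respectively in (\ref{pfaffian}), applied to $F_i$, to $F_{i} \oplus F_{j}$ and to $F_{i} \oplus F_{j} \oplus F_{k}$. \qed

\section{Hecke lines and a special deformation}

\textbf{Notation:} Let $U$ be a vector bundle, $z$ a local coordinate near $x \in X$, and $u \in U_x$. We write $[u] \in H^{1}(X, U)$ for the class of the principal part $u/(z - z(x))$. Under Serre duality it is evaluation at $u$, and it vanishes exactly when $U(x)$ has a section with this principal part. With $z$ fixed, it depends holomorphically on $(x,u)$.\\

A stable bundle $F \in \M_1$ is \textsl{very stable} if $\Endom_{0}(F) \otimes \Kx$ has no nonzero nilpotent section. A general $F$ is very stable, by Laumon \cite{Lau}. We identify $\Endom_{0}(F)$ with $\Sym^{2}F$.

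\begin{lemma} \label{conics}
Let $F \in \M_1$ be very stable.
\begin{enumerate}
\item[(i)] If $x$ is not a Weierstrass point, then $u \mapsto [u]$ is an isomorphism $\Sym^{2}F_{x} \to H^{1}(X, \Sym^{2}F)$.
\item[(ii)] The map $\rho_{F} \colon \PP F \to \PP H^{1}(X, \Sym^{2}F)$ given by $(x,v) \mapsto [v^{2}]$ is a surjective morphism.
\end{enumerate}
\end{lemma}
\pf
We claim that, for any $x$, no nonzero section $\phi$ of $\Endom_{0}(F)(x)$ has constant determinant. If $\det \phi = 0$, then multiplying $\phi$ by a differential vanishing at $x$ contradicts very stability. Otherwise $\phi$ has constant eigenvalues $\pm c \neq 0$. If $N \subset F$ is the line subbundle on which $\phi$ acts by $c$, then $\phi + c$ is a nonzero map $F \to N(x)$. Stability now gives both $\deg N < 0$ and $\deg N(x) > 0$, which is impossible.

If $x$ is not a Weierstrass point, then every section of $\Ox(2x)$ is constant. So the map in (i) is injective by the claim, and both spaces have dimension three.

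Suppose $[v^{2}] = 0$ for some nonzero $v \in F_x$. The corresponding $\phi$ has nilpotent principal part, so $\det \phi$ has at most a simple pole and is constant. This contradicts the claim, so $\rho_F$ is a morphism. The bundle $\rho_{F}^{*}O(1) = O_{\PP F}(2) \otimes \Kx$ has self-intersection $8$, so $\rho_F$ is surjective. \qed \\

We now recall the Hecke curves of Narasimhan and Ramanan \cite{NR2}. Let $F$ be very stable and $v \in F_x$ nonzero. Let $F^{+} \subset F(x)$ be the sheaf of sections with at most a simple pole in the direction $v$. The subsheaves $F_{t} \subset F^+$ of colength one at $x$ form a family of bundles with trivial determinant, parametrised by $\PP^1$ and containing $F$.

Suppose $z(x)=0$, and let $e_{1}, e_{2}$ be a frame of $F$ with $e_{1}(x) = v$. Then $F_t$ is generated near $x$ by $e_1$ and $e_{2} + t e_{1}/z$. Hence the Kodaira--Spencer class at $F$ is a nonzero multiple of $[v^{2}]$. The determinant bundle has degree one on the family, since the quotients $F^{+}/F_t$ form $O_{\PP^1}(1)$. Thus the map $t \mapsto \Delta(F_{t})$ is given by linear forms. It is nonconstant by (\ref{dl}) and Lemma \ref{conics}, and so has no base point.

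It follows that the $F_t$ are semistable and form the line in $\M_{1} = \PP^3$ through $F$ with tangent direction $[v^{2}]$. We call this a \textsl{Hecke line at $x$}. By Lemma \ref{conics} (ii), every line through $F$ is a Hecke line.

The next statement is the key step. It concerns a single pair $F, F'$, so we drop the indices. We write
\[ \bar{q} \colon H^{1}(X, F \otimes F') \to H^{0}(\Lambda, O(2)) \]
for the restriction of $q$ to the line $\Lambda = \Delta(F) \cap \Delta(F')$. Sections of $F \otimes E$ and $F' \otimes E$ are regarded as maps $F \to E$ and $F' \to E$.

\begin{prop} \label{pair}
Let $F$ and $F'$ be nonisomorphic very stable bundles, with $F'$ on the Hecke line through $F$ defined by $v \in F_x$. Suppose that $x$ is not a Weierstrass point and that $\rho_F$ is \'etale at $(x,v)$. Then there is a class $p \in H^{1}(X, F \otimes F')$ with the following properties.
\begin{enumerate}
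\item[(i)] We have $\bar{q}(p) = 0$, and the differential $d\bar{q}_p$ is surjective.
\item[(ii)] For each $E \in \Lambda$, the form $p_E$ has rank one. If $s \colon F \to E$ belongs to its left kernel and $s' \colon F' \to E$ to its right kernel, then $\det s$ and $\det s'$ vanish at $x$.
\end{enumerate}
\end{prop}
\pf
Composing (\ref{dl}) with restriction to $\Lambda$, we get surjections
\[ h \colon H^{1}(X, \Sym^{2}F) \to H^{0}(\Lambda, O(1)), \quad h' \colon H^{1}(X, \Sym^{2}F') \to H^{0}(\Lambda, O(1)). \]
The Hecke line is the pencil of planes containing $\Lambda$, so $h[v^{2}] = 0$.\\
\\
\textbf{Claim:} There is a constant $\gamma \neq 0$ such that
\begin{equation} \label{product}
\bar{q}[w \otimes w'] = \gamma \cdot h[w^{2}] \cdot h'[w'^{2}]
\end{equation}
for all $y$ near $x$ and all $w \in F_y$ and $w' \in F'_y$.\\

Fix $E \in \Lambda$. Let $\ev_{w} \colon H^{0}(X, F \otimes E) \to E_y$ be the map $s \mapsto s(w)$, and define $\ev_{w'}$ similarly. We trivialise $\bigwedge^{2}E_{y}$ using $dz$. Up to universal nonzero constants,
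\begin{equation} \label{evaluation}
[w \otimes w']_{E}(s,s') = s(w) \wedge s'(w'), \qquad [w^{2}]_{E}(s_{1},s_{2}) = s_{1}(w) \wedge s_{2}(w).
\end{equation}
The first form has determinant $\det (\ev_{w}) \det (\ev_{w'})$, and the second has Pfaffian $\det (\ev_{w})$. By Lemma \ref{values}, the identity (\ref{product}) therefore holds at $E$ with a factor $\gamma(E) \neq 0$ which is independent of $y$, $w$ and $w'$. By Lemma \ref{conics} (i), the products $h[w^{2}] \cdot h'[w'^{2}]$ span $H^{0}(\Lambda, O(2))$. Hence $\gamma$ is a regular function on $\Lambda$, so is constant. This proves the claim.

Both $F$ and $F'$ are subsheaves of $F^+$. The maps $F_{x} \to F^{+}_{x}$ and $F'_{x} \to F^{+}_{x}$ have rank one, and their images are distinct. The kernel of the first is spanned by $v$; let $v'_0$ span the kernel of the second. The wedge product
\[ F \otimes F' \to \det F^{+} = \Ox(x) \]
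is then a section of $(F \otimes F')(x)$ whose principal part is a nonzero multiple of $v \otimes v'_0$. Thus $[v \otimes v'_{0}] = 0$. We complete $v'_0$ to a basis $v'_{0}, v'_{1}$ of $F'_x$ and put $p = [v \otimes v'_{1}]$. Then
\[ p = [v \otimes (v'_{1} + \tau v'_{0})] \quad \hbox{for every } \tau \in \C, \]
and $\bar{q}(p) = 0$ by (\ref{product}).

Fix $\tau$ and extend $v'_{1} + \tau v'_{0}$ to a local section $w'$ of $F'$. Since $\rho_F$ is \'etale at $(x,v)$, the map $(y,w) \mapsto [w^{2}]$ from the total space of $F$ to $H^{1}(X, \Sym^{2}F)$ is a submersion at $(x,v)$. We differentiate (\ref{product}) with respect to $(y,w)$ at this point. As $h[v^{2}] = 0$, we obtain
\[ \Image ( d\bar{q}_{p} ) \supset H^{0}(\Lambda, O(1)) \cdot h'[(v'_{1} + \tau v'_{0})^{2}]. \]
As $\tau$ varies, the squares $(v'_{1} + \tau v'_{0})^{2}$ span $\Sym^{2}F'_x$. By Lemma \ref{conics} (i), their images span $H^{0}(\Lambda, O(1))$. So $d\bar{q}_p$ is surjective, and (i) is proved.

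Let $E \in \Lambda$. By (i) and Lemma \ref{values} (ii), the function $\xi \mapsto \det \xi_E$ vanishes at $p$ with nonzero differential. Hence the $2 \times 2$ matrix $p_E$ has rank exactly one. In particular $\ev_{v} \neq 0$. On the other hand $\det (\ev_{v}) = 0$, because $h[v^{2}] = 0$. So $\ev_v$ has rank one, and by (\ref{evaluation}) its kernel is the left kernel of $p_E$. A map $s$ in this kernel kills $v$, so is degenerate at $x$.

Finally, let $s'$ belong to the right kernel of $p_E$. By (\ref{evaluation}), the vector $s'(v'_{1})$ lies in the line $\Image(\ev_{v})$. The same holds for $s'(v'_{0})$, since $[v \otimes v'_{0}] = 0$. Thus $s'$ is also degenerate at $x$. \qed \\

We apply this to all pairs at once.

\begin{prop} \label{direction}
For general $F_{1}, \ldots, F_{n}$, there are classes $p_{ij} \in H^{1}(X, F_{i} \otimes F_{j})$ such that
\begin{enumerate}
\item[(i)] $\bar{q}_{ij}(p_{ij}) = 0$ and $d\bar{q}_{ij}$ is surjective at $p_{ij}$, for all $i<j$;
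\item[(ii)] $c_{ijk}(p_{ij}, p_{ik}, p_{jk})$ does not vanish at $E_{ijk}$, for all $i<j<k$.
\end{enumerate}
\end{prop}
\pf
We may assume that the $F_i$ are very stable and that no $E_{ijk}$ lies on the Kummer surface. Let $\Sigma_{ij} = \Sigma_{ji}$ be the set of $x \in X$ such that $F_i$ and $F_j$ lie on a common Hecke line at $x$. By Lemma \ref{conics} (ii) and generality, the direction from $F_i$ to $F_j$ is a regular value of $\rho_{F_i}$. So $\Sigma_{ij}$ is finite and nonempty.

For fixed $x$, the Hecke lines at $x$ through $F_i$ sweep out at most a surface in $\M_1$. By generality again, $\Sigma_{ij}$ contains no Weierstrass point, and
\begin{equation} \label{disjoint}
\Sigma_{ik} \cap \left( \Sigma_{ij} \cup \iota \Sigma_{ij} \right) = \emptyset \quad \hbox{for distinct } i,j,k.
\end{equation}
For each $i<j$, choose $x_{ij} = x_{ji} \in \Sigma_{ij}$, and let $p_{ij}$ be a class given by Prop.\ \ref{pair} for this point. Then (i) holds.

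Now let $E = E_{ijk}$, which is stable. A nonzero map $s \colon F_{i} \to E$ has generic rank two, since a quotient line bundle of $F_i$ has degree at least one and $E$ has no line subsheaf of such degree. Thus $\det s$ is a nonzero section of $\Kx$.

By Prop.\ \ref{pair} (ii), we can write $(p_{ij})_{E} = a_{ij} \otimes a_{ji}$ with nonzero $a_{ij} \in H_{i}(E)^*$ and $a_{ji} \in H_{j}(E)^*$. If $s$ spans $\Ker(a_{ij})$, then $\det s$ vanishes at $x_{ij}$, so its divisor is $x_{ij} + \iota x_{ij}$. The same applies to the other pairs of indices. By (\ref{disjoint}), the forms $a_{ij}$ and $a_{ik}$ have different kernels, so are a basis of $H_{i}(E)^*$; and likewise for $j$ and $k$. Therefore the skew form
\[ a_{ij} \wedge a_{ji} + a_{ik} \wedge a_{ki} + a_{jk} \wedge a_{kj} \]
is nondegenerate. Statement (ii) now follows from Lemma \ref{values} (iii). \qed

\section{The rank of the symplectic theta maps}

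We assume $n \geq 2$, since the case $n=1$ is in \cite{NR1}. Consider the subspaces
\[ R' = \sum_{i} R_{1} \cdot l^{\{i\}} \quad \subset \quad R'' = \sum_{i<j} R_{2} \cdot l^{\{i,j\}} \quad \subset \quad R_{n}. \]

\begin{lemma} \label{filtration}
We have $\dim R' = 3n+1$. Multiplication by the $l^{\{i,j\}}$ and evaluation at the $E_{ijk}$ induce isomorphisms
\[ \bigoplus_{i<j} H^{0}(\Lambda_{ij}, O(2)) \xrightarrow{\sim} R''/R' \quad \hbox{and} \quad R_{n}/R'' \xrightarrow{\sim} \C^{\binom{n}{3}}. \]
\end{lemma}
\pf
Clearly $\dim R' \leq 3n+1$, and the first map is well defined and surjective. If $n=2$ then $R'' = R_n$. If $n \geq 3$, the form $l^{\{i,j,k\}}$ vanishes at every triple point except $E_{ijk}$. These $\binom{n}{3}$ forms are thus independent, so are a basis of $R_{n-3}$. Hence $R_{n} = \sum R_{3} \cdot l^{\{i,j,k\}}$. Each summand has image of dimension at most one in $R_{n}/R''$. As $R''$ vanishes at all triple points, the second map is an isomorphism. By (\ref{dims}), we then have $\dim R'' = 3n + 1 + 3\binom{n}{2}$, which forces the other two statements. \qed

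\begin{lemma} \label{incidence}
The map $\C^{\binom{n}{2}} \to \C^{\binom{n}{3}}$ sending $(a_{ij})$ to $(a_{ij} + a_{ik} + a_{jk})$ is surjective for $n \leq 5$ and injective for $n \geq 5$.
\end{lemma}
\pf
This is a special case of a theorem of Gottlieb \cite{Got}. It is clear for $n \leq 3$. If $(a_{ij})$ is in the kernel, then adding the equations for $ijk$ and $ijh$ and subtracting those for $ikh$ and $jkh$ gives $a_{ij} = a_{kh}$ for disjoint pairs. For $n=4$ the kernel thus has dimension two. For $n \geq 5$ all the $a_{ij}$ are equal, so zero. \qed \\

Choose general $F_i$ and classes $p = (p_{ij})$ as in Prop.\ \ref{direction}. By (\ref{f3}), the numbers
\[ m_{ijk} = f_{3}(0,p)(E_{ijk}) \]
are all nonzero. Let $T \subset R_n$ be the space of forms $g$ for which there exist scalars $a_{ij}$ with
\[ g(E_{ijk}) = m_{ijk} \, ( a_{ij} + a_{ik} + a_{jk} ) \quad \hbox{for all } i<j<k. \]
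For small $\varepsilon \neq 0$, let
\[ T_{\varepsilon} = \C \cdot f(0, \varepsilon p) + \Image \left( df_{(0, \varepsilon p)} \right). \]
Thus $\dim T_{\varepsilon} - 1$ is the rank at $(0, \varepsilon p)$ of the map from our parameter space to $|O_{P}(n)|$.

\begin{prop} \label{limit}
Every element of $T$ is a limit, as $\varepsilon \to 0$, of elements of $T_{\varepsilon}$.
\end{prop}
\pf
Such limits form a vector space. By (\ref{f0}) and (\ref{dl}), each $g \in R'$ is a linear combination of $f_0$ and its derivatives in $\alpha$, taken at $\alpha = 0$. Form the same combination of $f$ and its derivatives in $\alpha$ at $(0, \varepsilon p)$. Since $f_{1} = 0$, we obtain an element
\begin{equation} \label{firstorder}
g_{\varepsilon} \in T_{\varepsilon} \quad \hbox{with} \quad g_{\varepsilon} = g + O(\varepsilon^{2}).
\end{equation}

Next, let $\eta = (\eta_{ij})$ be a direction in the variables $\xi$. Then $T_{\varepsilon}$ contains
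\begin{equation} \label{derivative}
\partial_{\eta} f(0, \varepsilon p) = \varepsilon \, \partial_{\eta} f_{2}(0,p) + \varepsilon^{2} \, \partial_{\eta} f_{3}(0,p) + O(\varepsilon^{3}).
\end{equation}
Dividing by $\varepsilon$, we see that $\partial_{\eta} f_{2}(0,p)$ is a limit. By (\ref{f2}), Prop.\ \ref{direction} (i) and Lemma \ref{filtration}, these forms span $R''$ modulo $R'$. So every element of $R''$ is a limit.

Lastly, take $\eta_{ij} = a_{ij} p_{ij}$. Since $\bar{q}_{ij}(p_{ij}) = 0$, the form
\[ g = \partial_{\eta} f_{2}(0,p) = 2 \sum_{i<j} a_{ij} \, q_{ij}(p_{ij}) \, l^{\{i,j\}} \]
belongs to $R'$. By (\ref{firstorder}) and (\ref{derivative}),
\[ \varepsilon^{-2} \left( \partial_{\eta} f(0, \varepsilon p) - \varepsilon g_{\varepsilon} \right) = \partial_{\eta} f_{3}(0,p) + O(\varepsilon). \]
So $\partial_{\eta} f_{3}(0,p)$ is a limit. By trilinearity of $c_{ijk}$, its value at $E_{ijk}$ is $m_{ijk}(a_{ij} + a_{ik} + a_{jk})$. By Lemma \ref{filtration}, these forms span $T$ modulo $R''$. \qed \\
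\\
\textbf{Proof of Theorem \ref{surfaces}}\\
By Prop.\ \ref{limit}, we have $\dim T_{\varepsilon} \geq \dim T$ for small $\varepsilon \neq 0$. By Lemmas \ref{filtration} and \ref{incidence}, the image of $\Delta$ therefore has dimension at least
\[ \dim T - 1 = 3n + 3\binom{n}{2} + \min \left\{ \binom{n}{2}, \binom{n}{3} \right\}. \]
By (\ref{dims}), this is $\dim |O_{P}(n)|$ for $n \leq 5$ and $\dim \Mn$ for $n \geq 5$. \qed \\
\\
\textbf{Proof of Theorem \ref{curves}}\\
For $n \leq 5$, dominance follows from Theorem \ref{surfaces} and (\ref{kummer}), so let $n \geq 6$. It suffices to choose $p$ so that
\begin{equation} \label{transverse}
T + Q \cdot R_{n-4} = R_{n}.
\end{equation}
For then, by Prop.\ \ref{limit}, the same holds with $T_{\varepsilon}$ in place of $T$, and by (\ref{kummer}) the map $(\alpha, \xi) \mapsto \{ k^{*} f(\alpha, \xi) = 0 \}$ is a submersion at $(0, \varepsilon p)$.

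We check (\ref{transverse}) in $R_{n}/R'' = \C^{\binom{n}{3}}$, whose standard basis we denote by $\delta_{ijk}$. For $2 \leq i<j<k$, the form $Q \cdot l^{\{1,i,j,k\}}$ is nonzero at $E_{ijk}$, and vanishes at all other triple points outside $\Pi_1$. So these forms span a complement to the subspace generated by the $\delta_{1jk}$.

The properties in Prop.\ \ref{direction} are preserved when the $p_{ij}$ are multiplied by nonzero scalars. We leave the $p_{1j}$ unchanged and multiply all the others by $t$. This replaces $m_{1jk}$ by $t \, m_{1jk}$, and the other $m_{ijk}$ by $t^{3} m_{ijk}$. Fix $2 \leq j<k$, and take $a_{jk} = 1/t$ and all other $a$'s equal to zero. We find that the image of the new space $T$ contains a vector
\[ m_{1jk} \, \delta_{1jk} + O(t^{2}). \]
Hence (\ref{transverse}) holds for small $t \neq 0$, and $D$ is dominant. Its general fibre has dimension $n(2n+1) - (2n^{2}+1) = n-1$. \qed

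\section{The remaining groups}

In this section we prove Theorem \ref{main}. For $\SL_r$ it is the result of \cite{Bea2} quoted in the introduction, and for $\mathrm{E}_8$ the target is a point. For $\Symp_{2n}$ it follows from Theorem \ref{surfaces}. Strange duality is not needed for this: the map $\Delta$ is defined by a subspace of $V_{\Symp_{2n}}$, and for $n \leq 5$ dominance shows that this subspace has the full dimension $\binom{n+3}{3}$.

There remain $\Spin_m$ for $m \geq 7$ and four exceptional groups. Suppose given a homomorphism $H \times H' \to G$, where $H$ is simple and simply connected and $H \to G$ has Dynkin index one. A topologically trivial $H'$-bundle determines, by extension of structure group, a morphism
\[ e \colon \Bun_{H} \to \Bun_{G}, \]
and $e^{*}\LL_{G} \cong \LL_{H}$ by \cite{KNR,LS}. A homogeneous relation among the elements of a basis of $V_G$ pulls back to one among their images in $V_H$. Thus:\\
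\\
\textit{If $\theta_H$ is dominant and $e^{*} \colon V_{G} \to V_{H}$ is injective, then $\theta_G$ is dominant.}

\subsection*{The spin groups and $\mathrm{G}_2$}

Let $G = \Spin_m$ with $m \geq 7$. Each theta characteristic $\kappa$ defines a Pfaffian section $\pi_{\kappa} \in V_G$, whose square is the determinant section for the associated orthogonal bundle twisted by $\kappa$; see \cite{LS}. We take $H = \Spin_{6} = \SL_4$ and $H' = \Spin_{m-6}$. On orthogonal bundles, $e$ is given by $A \mapsto \bigwedge^{2}A \oplus U$. We choose $U$ to be a sum of bundles $N_{i} \oplus N_{i}^{-1}$ with $N_{i} \in J^0$ general, together with one copy of $\Ox$ if $m$ is odd. Then $h^{0}(X, U \otimes \kappa) = 0$ for all sixteen $\kappa$ if $m$ is even, and for the ten even $\kappa$ if $m$ is odd.

Restrict further to the family $A = (F \otimes N) \oplus (F' \otimes N^{-1})$, where $N$ varies in $J^0$ and $F, F' \in \M_1$ are fixed and general. We have
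\[ \textstyle\bigwedge^{2} A = N^{2} \oplus N^{-2} \oplus (F \otimes F'), \]
and $h^{0}(X, F \otimes F' \otimes \kappa) = 0$ for all $\kappa$. For the $\kappa$ listed above, $\pi_{\kappa}$ thus restricts to a section on $J^0$ with divisor $2_{J}^{*}\Theta_{\kappa}$, where $\Theta_{\kappa} = \{ N : h^{0}(X, N \otimes \kappa) > 0 \}$ and $2_J$ is duplication. The sections with these sixteen divisors are the classical basis of the theta functions of order four \cite[Prop.\ A.8]{Bea1}. So $e^*$ has rank at least $16$ for even $m$ and at least $10$ for odd $m$. By the table in the introduction, it is injective.

For $G = \mathrm{G}_2$ we use the subgroup $\SL_3$, which has index one. Gr\'egoire and Pauly \cite{GP} prove that in genus two the pullback $V_{\mathrm{G}_2} \to V_{\SL_3}$ is an isomorphism onto the five-dimensional subspace invariant under duality. In particular, it is injective.

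\subsection*{The groups $\mathrm{E}_7$, $\mathrm{E}_6$ and $\mathrm{F}_4$}

We use the following known consequence of the Frenkel--Kac--Segal isomorphism.

\begin{lemma} \label{torus}
Let $G$ be simply laced, and let $G' \to G$ be a homomorphism from a simply connected semisimple group, with finite kernel, whose image contains a maximal torus $S$. Then no nonzero element of $V_G$ vanishes identically on $\Bun_{G'}$.
\end{lemma}
\pf
By uniformisation, $V_G$ injects into $H^{0}(\Gr_{G}, \LL_{G})$, where $\Gr_G$ is the affine Grassmannian \cite{LS}. For simply laced $G$, restriction of sections of $\LL_G$ from $\Gr_G$ to the ind-subscheme $\Gr_S$ is an isomorphism; see Zhu \cite{Zhu}. Since $\Gr_{S} \to \Bun_G$ factorises via $\Bun_S$, a nonzero element of $V_G$ remains nonzero on the smooth stack $\Bun_S$.

On the component of $\Bun_S$ of degree $\lambda \neq 0$, the automorphism group $S$ acts on the fibres of $\LL_G$ by the nontrivial character $\pm(\lambda, \cdot)$, so all sections vanish there. Our element is therefore nonzero at some $S$-bundle of degree zero. As $J^0$ is divisible, this bundle lifts to a maximal torus of $G'$. \qed \\

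For $\mathrm{E}_7$, we apply the lemma to the homomorphism $\SL_{8} \to \mathrm{E}_7$ given by the subsystem $\mathrm{A}_7$, which has index one. It shows that $V_{\mathrm{E}_7} \to V_{\SL_8}$ is injective.

For $\mathrm{E}_6$, we use the homomorphism $\SL_{6} \times \SL_{2} \to \mathrm{E}_6$ given by the subsystem $\mathrm{A}_{5} + \mathrm{A}_1$. By the lemma, we can fix an $\SL_2$-bundle $B$ such that the image $Y$ of $e^{*} \colon V_{\mathrm{E}_6} \to V_{\SL_6}$ is nonzero. The subgroup $\mu_{3} \subset \SL_6$ maps onto the centre of $\mathrm{E}_6$. Hence $e$ is equivariant for $J^{0}[3] = H^{1}(X, \mu_{3})$, and the linear system $\PP Y$ is invariant under this group.

By Beauville, Narasimhan and Ramanan \cite{BNR}, there is an isomorphism $V_{\SL_6} \cong H^{0}(J^{1}, 6\Theta)^*$ identifying $\theta_{\SL_6}$ with the map which sends a bundle to its theta divisor. Projectively it is equivariant for $J^{0}[6]$. Using the standard basis of theta functions of order six, indexed by $(\Z/6)^{2} = (\Z/2)^{2} \times (\Z/3)^{2}$, we write
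\[ V_{\SL_6} = \C^{4} \otimes \C^{9}. \]
The Heisenberg extension of $J^{0}[3]$ acts through the second factor, on which it is irreducible. Therefore
\begin{equation} \label{Y}
Y = Y_{0} \otimes \C^{9} \quad \hbox{for some nonzero subspace } Y_{0} \subset \C^{4}.
\end{equation}
Since $\dim V_{\mathrm{E}_6} = 9$, the map $e^*$ is injective.

Finally, $\mathrm{F}_4$ is the fixed subgroup of the diagram automorphism of $\mathrm{E}_6$. Taking fixed subgroups in $\SL_{6} \times \SL_{2} \to \mathrm{E}_6$, we obtain $\Symp_{6} \times \SL_{2} \to \mathrm{F}_4$. The composite $\Symp_{6} \to \SL_{6} \to \mathrm{E}_6$ has index one, so the same is true of $\Symp_{6} \to \mathrm{F}_4$ and $\mathrm{F}_{4} \to \mathrm{E}_6$. With the same bundle $B$, we get a commutative diagram
\[ \begin{array}{ccc}
V_{\mathrm{E}_6} & \longrightarrow & V_{\SL_6} \\
\downarrow & & \downarrow \\
V_{\mathrm{F}_4} & \longrightarrow & V_{\Symp_6}.
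\end{array} \]
By Theorem \ref{curves}, the image of $\M_3$ spans $|6\Theta|_+$. So the right hand arrow is injective on the even part of $V_{\SL_6}$. The involution defining parity acts on the index set $(\Z/6)^2$ by $-1$. It is thus trivial on $\C^4$ and has a five-dimensional space of invariants in $\C^9$. By (\ref{Y}), the composite $V_{\mathrm{E}_6} \to V_{\Symp_6}$ has rank at least five. As $\dim V_{\mathrm{F}_4} = 5$, the lower arrow is injective. The map $\theta_{\Symp_6}$ is dominant by Theorem \ref{surfaces}, and so $\theta_{\mathrm{F}_4}$ is dominant.

All the groups have now been treated, and Theorem \ref{main} is proved. \qed

\section{An application and further questions}

Hitching \cite{Hit} observed that $\M_2$ contains stable bundles with reducible theta divisors. Theorem \ref{curves} gives such bundles in all higher ranks, with prescribed general components.

\begin{cor}
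Let $a, b \geq 1$, and let $D_{1} \in |2a\Theta|_+$ and $D_{2} \in |2b\Theta|_+$ be general. Then $D_{1} + D_{2}$ is the theta divisor of a symplectic bundle of rank $2(a+b)$ which is stable as a vector bundle.
\end{cor}
\pf
By Bertini's theorem, the $D_i$ are integral and distinct. By Theorem \ref{curves}, the fibres of $D$ over them are nonempty, of dimensions $a-1$ and $b-1$. Taking direct sums, we see that the fibre over $D_{1} + D_{2}$ is nonempty. It therefore has dimension at least $a+b-1$.

Let $W$ be a polystable bundle in this fibre which is not stable. Each stable summand contributes a nonzero part of the theta divisor, so $W = W_{1} \oplus W_{2}$ with $W_i$ stable and $D(W_{i}) = D_i$. As $D_1$ is symmetric, $D(W_{1}^{*}) = D_{1} \neq D_{2}$, so $W_{2} \not\cong W_{1}^*$. The summands are thus orthogonal for the symplectic form, and each is symplectic. Such $W$ form a family of dimension at most $a+b-2$, so they do not fill the fibre. \qed

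\subsection*{Further questions}

Our method describes the theta maps at a general point only. In particular, we have not shown that $D$ is surjective for $n \geq 3$, as it is for $n \leq 2$ by \cite{NR1,Hit}.

Nor have we found the degree of $\Delta$ for $n \geq 5$. Since $\iota$ acts trivially on $P$, the bundles $W$ and $\iota^{*}W$ have the same theta surface. It is natural to ask whether, for $n \geq 6$, a general $W$ is determined by $\Delta(W)$ up to this involution, and how many bundles of rank ten correspond to a general quintic.

\begin{thebibliography}{99}

\bibitem{Abe} T.\ Abe, \textsl{Strange duality for parabolic symplectic bundles on a pointed projective line}, Int.\ Math.\ Res.\ Not.\ (2008).

\bibitem{Bea1} A.\ Beauville, \textsl{Fibr\'es de rang deux sur une courbe, fibr\'e d\'eterminant et fonctions th\^eta, II}, Bull.\ Soc.\ Math.\ France \textbf{119} (1991).

\bibitem{Bea2} A.\ Beauville, \textsl{Vector bundles and theta functions on curves of genus 2 and 3}, Amer.\ J.\ Math.\ \textbf{128} (2006); arXiv:math/0406030.

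\bibitem{Bea3} A.\ Beauville, \textsl{Orthogonal bundles on curves and theta functions}, Ann.\ Inst.\ Fourier \textbf{56} (2006); arXiv:math/0504449.

\bibitem{BNR} A.\ Beauville, M.\ S.\ Narasimhan and S.\ Ramanan, \textsl{Spectral curves and the generalised theta divisor}, J.\ Reine Angew.\ Math.\ \textbf{398} (1989).

\bibitem{Bel} P.\ Belkale, \textsl{Orthogonal bundles, theta characteristics and symplectic strange duality}, Contemp.\ Math.\ \textbf{564} (2012).

\bibitem{Fal} G.\ Faltings, \textsl{A proof for the Verlinde formula}, J.\ Algebraic Geom.\ \textbf{3} (1994).

\bibitem{vGI} B.\ van Geemen and E.\ Izadi, \textsl{The tangent space to the moduli space of vector bundles on a curve and the singular locus of the theta divisor of the Jacobian}, J.\ Algebraic Geom.\ \textbf{10} (2001).

\bibitem{Got} D.\ H.\ Gottlieb, \textsl{A certain class of incidence matrices}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{17} (1966).

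\bibitem{GP} C.\ Gr\'egoire and C.\ Pauly, \textsl{The space of generalised $G_2$-theta functions of level one}, Michigan Math.\ J.\ \textbf{62} (2013); arXiv:1211.7186.

\bibitem{Hit} G.\ H.\ Hitching, \textsl{Rank four symplectic bundles without theta divisors over a curve of genus two}, arXiv:math/0604637.

\bibitem{KNR} S.\ Kumar, M.\ S.\ Narasimhan and A.\ Ramanathan, \textsl{Infinite Grassmannians and moduli spaces of $G$-bundles}, Math.\ Ann.\ \textbf{300} (1994).

\bibitem{LS} Y.\ Laszlo and C.\ Sorger, \textsl{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{30} (1997).

\bibitem{Lau} G.\ Laumon, \textsl{Un analogue global du c\^one nilpotent}, Duke Math.\ J.\ \textbf{57} (1988).

\bibitem{Mum} D.\ Mumford, \textsl{Theta characteristics of an algebraic curve}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{4} (1971).

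\bibitem{NR1} M.\ S.\ Narasimhan and S.\ Ramanan, \textsl{Moduli of vector bundles on a compact Riemann surface}, Ann.\ of Math.\ \textbf{89} (1969).

\bibitem{NR2} M.\ S.\ Narasimhan and S.\ Ramanan, \textsl{Geometry of Hecke cycles I}, in C.\ P.\ Ramanujam: a tribute, Springer, 1978.

\bibitem{Pau} C.\ Pauly, \textsl{Rank four vector bundles without theta divisor over a curve of genus two}, arXiv:0804.3001.

\bibitem{Sor} C.\ Sorger, \textsl{On moduli of $G$-bundles on a curve for exceptional $G$}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{32} (1999).

\bibitem{Zhu} X.\ Zhu, \textsl{Affine Demazure modules and $T$-fixed point subschemes in the affine Grassmannian}, Adv.\ Math.\ \textbf{221} (2009); arXiv:0710.5247.

\end{thebibliography}

\end{document}
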